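\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\newcommand{\problem}[4]{\par\medskip\noindent\textsc{#1}\par\nopagebreak
  \noindent\hspace*{2ex}\begin{tabular}{|lp{13cm}}
  \textbf{Given} & #2\\ \textbf{#3} & #4
  \end{tabular}\par\medskip}

\begin{document}

\title[Group isomorphism for most orders]{An elementary proof that group isomorphism is nearly-linear time for most orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietrich and Wilson proved that, for all $n$ in a set of density $1$, a
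deterministic multi-tape Turing machine can decide in time $O(n^2(\log n)^c)$
whether two $n\times n$ tables describe isomorphic groups. Their proof uses the
Classification of Finite Simple Groups and a range of permutation group
algorithms. We give a short self-contained proof, with $c=4$, whose tools are
Sylow's Theorem and merge sort. As in the original, the tables need not be
promised to describe groups.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A binary product on $[n]=\{1,\ldots,n\}$ can be written down as an
$n\times n$ table, and two tables are isomorphic if some permutation of $[n]$
carries one product to the other. For groups there is no need to try all $n!$
permutations. A group of order $n$ has a generating set with at most $\log n$
elements, and trying all images of these takes time $n^{O(\log n)}$; Miller
\cite{miller} attributes this bound to Tarjan. Dietrich and Wilson \cite{DW}
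discovered that for almost all $n$ the problem takes hardly longer than reading
the two tables. We show that their theorem has an elementary proof.

\subsection{Current state of group isomorphism}
A set $\Omega\subseteq\N$ is \emph{dense} if $|\Omega\cap[x]|/x\to1$ as
$x\to\infty$. We study the following problem. As in \cite{DW}, the identity of a
group table must be labelled $1$.

\problem{$\Omega$-GroupIso}{two $n\times n$ tables with entries in $[n]$,}
{Decide}{whether $n\in\Omega$ and the tables describe isomorphic groups.}

The solution in \cite{DW} has three parts. A dense set of orders is obtained from
the Hardy--Ramanujan Theorem and results of Erd\H{o}s--P\'alfy \cite{EP}. Groups
of these orders are shown to have a cyclic normal Hall subgroup of small index;
this uses Sylow bases, the Babai--Beals filtration, the Odd-Order Theorem and the
Classification of Finite Simple Groups. Finally, the tables are verified and a
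complement to that subgroup is computed, by means of shallow Schreier trees,
presentations and Hermite normal forms.

Collins--Grochow--Levet--Wei\ss{} \cite[Section~5]{CGLW} later gave a parallel
algorithm for the same orders, taking the structure theorem of \cite{DW} as their
starting point. Qiao and Zhang have recently announced an $n^{O(1)}$-time
isomorphism test for all groups; see \cite{ZWZ} for the statement. That statement
does not give nearly-linear time, and we do not use it. Whether a table is a
group can be decided on a random access machine (RAM) in time $O(n^2\log n)$ by
Light's associativity test \cite[Section~1.2]{CP}, see
Rajagopalan--Schulman \cite[Theorem~5.2]{RS}, and even in time $O(n^2)$
\cite{EGKK,beals}. These bounds charge unit cost for a table look-up, which a
Turing machine cannot match.

\subsection{Main results}
Our first result is \cite[Theorem~1.1]{DW}, with an explicit exponent.

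\begin{theorem}\label{thm:main}
For some dense set $\Upsilon\subseteq\N$, a deterministic multi-tape Turing
machine decides $\Upsilon$-\textup{\textsc{GroupIso}} in time $O(n^2(\log n)^4)$.
\end{theorem}

We keep the plan of \cite{DW}, which is to isolate a large cyclic normal subgroup
and treat the rest by brute force. Three changes make the proof short.

The main change is the choice of $\Upsilon$, which differs from the set used in
\cite{DW}. Dietrich and Wilson work with the prime divisors of $n$ above
$\log\log n$. We only ask for those above roughly $(\log n)^2$. For almost all $n$
and every such prime $p$, no divisor of $n$ other than $1$ is congruent to $1$
modulo $p$. Sylow's Theorem then makes the Sylow $p$-subgroup normal, whether or
not the group is solvable. The primes we give up contribute a factor that is still
small enough for brute force. Counting of this kind has a long history. Dornhoff
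\cite{dornhoff} used Sylow's Theorem to show that for almost all $n$ every group
of order $n$ has some normal Sylow subgroup, and Erd\H{o}s studied the same
condition on divisors; see \cite{li}. We need it for all large prime divisors at
once.

The second change is that we never compute a complement: the quotient and its
action on the cyclic subgroup already determine the group. The third is that we
answer $n^2$ table look-ups at a time by sorting. This standard device removes the
need for permutation group data structures. It also lets Light's test run on a
Turing machine, which reproves \cite[Theorem~1.2]{DW}.

\begin{theorem}\label{thm:isgrp}
For every $n$, a deterministic multi-tape Turing machine can decide in time
$O(n^2(\log n)^4)$ whether an $n\times n$ table describes a group, and if so
return the regular representation of that group.
\end{theorem}

We also recover the RAM bound $O(n^{1+o(1)})$ of \cite{DW}, in a slightly sharper
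form.

\begin{corollary}\label{cor:ram}
If two tables are promised to describe groups of order $n\in\Upsilon$, then a
deterministic RAM with unit-cost look-ups and arithmetic on $O(\log n)$-bit words
decides isomorphism in time $O(n(\log n)^2)$.
\end{corollary}

\subsection{Structure}
Section~\ref{sec:prel} defines $\Upsilon$ and states the two facts we need about
it, Theorems~\ref{thm:dense} and~\ref{thm:split}; both are proved in
Appendix~\ref{app}. Section~\ref{sec:alg} contains the subroutines, and
Section~\ref{sec:main} the proofs of the main results. Section~\ref{sec:out}
returns to the set of orders chosen in \cite{DW}.

\section{Notation and preliminary results}\label{sec:prel}

\subsection{Computational model}
We write $\log$ for $\log_2$ and assume $n\geq2$. Our Turing machines are
deterministic and have a fixed number of tapes. Tables are written row by row in
binary, so the input has length $\Theta(n^2\log n)$; strings of the wrong format
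are rejected after one scan with counters. Only time is bounded, and we allow
work tapes to hold lists about as long as the input. Merge sort orders $N$ records
of $w\geq\log N$ bits in $O(\log N)$ sequential passes, hence in time
$O(Nw\log N)$ on such a machine; see \cite[Section~5.4]{knuth}.

\subsection{Group theory preliminaries}
Let $n=ab$ with $\gcd(a,b)=1$, and let $G$ be a group of order $n$ with a cyclic
normal subgroup $B$ of order $b$. Put $Q=G/B$. An element of order dividing $b$
has trivial image in $Q$, so
\begin{equation}\label{eq:B}
  B=\{g\in G: g^b=1\}.
\end{equation}
Since $B$ is cyclic, conjugation defines a homomorphism
$\theta\colon Q\to(\Z/b\Z)^\times$ by
\[
  gxg^{-1}=x^{\theta(Bg)}\qquad(g\in G,\ x\in B).
\]
We call $(Q,\theta)$ the \emph{labelled quotient} of $G$. Two labelled quotients
$(Q,\theta)$ and $(Q',\theta')$ are \emph{isomorphic} if there is a group
isomorphism $\alpha\colon Q\to Q'$ with $\theta'\circ\alpha=\theta$.

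The following criterion is classical, see \cite{taunt} and \cite[Lemma~2.1]{DW}.
For completeness we prove it, using Schur's averaging argument.

\begin{lemma}\label{lem:crit}
Let $G$ and $G'$ be groups of order $ab$, with $\gcd(a,b)=1$, that have cyclic
normal subgroups $B$ and $B'$ of order $b$. Then $G\cong G'$ if and only if their
labelled quotients are isomorphic.
\end{lemma}

\begin{proof}
An isomorphism $G\to G'$ maps $B$ onto $B'$ by \eqref{eq:B}, and it preserves
every equation $gxg^{-1}=x^k$. So it induces an isomorphism of labelled quotients.

For the converse we rebuild $G$ from $(Q,\theta)$. Let $B=\langle z\rangle$,
choose a representative $t(u)$ of each coset $u\in Q$, and define
$f(u,v)\in\Z/b\Z$ by $t(u)t(v)=z^{f(u,v)}t(uv)$. Evaluating $t(u)t(v)t(w)$ in two
ways gives
\[
  f(u,v)+f(uv,w)=\theta(u)f(v,w)+f(u,vw).
\]
As $a$ is invertible modulo $b$, we can average over $w\in Q$. With
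$c(u)=a^{-1}\sum_w f(u,w)$, this yields $f(u,v)+c(uv)=\theta(u)c(v)+c(u)$. Hence
the representatives $s(u)=z^{-c(u)}t(u)$ satisfy $s(u)s(v)=s(uv)$. Every element
of $G$ is uniquely of the form $z^ks(u)$ with $k\in\Z/b\Z$ and $u\in Q$, and
\[
  z^ks(u)\cdot z^ls(v)=z^{k+\theta(u)l}s(uv).
\]
This rule depends only on $b$ and $(Q,\theta)$.
\end{proof}

\subsection{Number theory preliminaries}
We single out the primes for which Sylow's Theorem leaves no choice.

\begin{definition}\label{def:rigid}
A prime divisor $p$ of $n$ is \emph{rigid} if $p^2\nmid n$ and $1$ is the only
positive divisor of $n$ that is congruent to $1$ modulo $p$. Let $b(n)$ be the
product of the rigid prime divisors of $n$, and let $a(n)=n/b(n)$.
\end{definition}

For example, $b(140)=35$ and $b(60)=1$. The \emph{isolated} primes of \cite{DW} are
defined by testing prime power divisors only. Thus $5$ is isolated in $60$,
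although the alternating group of order $60$ has six Sylow $5$-subgroups. Testing
all divisors is what spares us an analysis of simple groups.

\begin{definition}\label{def:ups}
Let $\Upsilon$ be the set of all $n\in\N$ with
$\lfloor\log a(n)\rfloor^3\leq\log n$.
\end{definition}

If $n\in\Upsilon$ and $a=a(n)$, then $\log a\leq(\log n)^{1/3}+1$, and therefore
\begin{equation}\label{eq:small}
  a^{O(\log a)}\leq n^{o(1)}.
\end{equation}

\begin{theorem}\label{thm:dense}
The number of integers $n\leq x$ outside $\Upsilon$ is
$O\big(x(\log\log x)^2/(\log x)^{1/3}\big)$. In particular, $\Upsilon$ is dense.
\end{theorem}

\subsection{Splitting results}
The next theorem holds for all $n$, and it lets us apply Lemma~\ref{lem:crit}.

\begin{theorem}\label{thm:split}
The integers $a(n)$ and $b(n)$ are coprime, and every group of order $n$ has a
cyclic normal subgroup of order $b(n)$.
\end{theorem}

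From now on $a=a(n)$ and $b=b(n)$, and labelled quotients are taken with respect
to this subgroup.

\section{Algorithmic preliminaries: batches and quotients}\label{sec:alg}

\noindent One look-up may move the tape head across the whole table. However,
$n^2$ look-ups cost little more than one, provided they are all known in advance.

\begin{lemma}\label{lem:batch}
Given an $n\times n$ table and a list of at most $n^2$ pairs $(x,y)\in[n]^2$, the
list of products $xy$, in the same order, can be computed in time
$O(n^2(\log n)^2)$.
\end{lemma}

\begin{proof}
Number the pairs, and sort them lexicographically by $(x,y)$. They now appear in
the order in which the table is stored, so one simultaneous pass over the list and
the table attaches to each pair its product. Sort again to restore the original
order. Both sorts handle at most $n^2$ records of $O(\log n)$ bits.
\end{proof}

We call one use of Lemma~\ref{lem:batch} a \emph{batch}. Below, preparing a batch
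and reading its answers takes a bounded number of double loops, scans and sorts,
and we include this in its cost.

\problem{LabelledQuotient}{the table of a group $G$ of order $n\in\Upsilon$, and
the integer $b=b(n)$,}{Return}{the table of $Q=G/B$ and the list of values of
$\theta$.}

\begin{proposition}\label{prop:quot}
\textup{\textsc{LabelledQuotient}} can be solved in time $O(n^2(\log n)^3)$.
\end{proposition}

\begin{proof}
Compute $g^k$ for all $g\in G$ and $k\in[n]$ by running square-and-multiply on the
$n^2$ pairs $(g,k)$ simultaneously. This takes $O(\log n)$ batches. Scan the result
for an element $z$ of order $b$, and copy out $z,z^2,\ldots,z^b$. By
Theorem~\ref{thm:split} and \eqref{eq:B}, such an element exists and generates
$B$.

Two more batches give $z^kg$ and $gz$ for all $g\in G$ and $k\in[b]$. For each $g$
we read off the least element $\bar g$ of the coset $Bg=\{z^kg:k\in[b]\}$, and the
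unique $k\in[b]$ with $gz=z^kg$. This $k$ is $\theta(Bg)$.

Represent $Q$ by the $a$ elements with $\bar g=g$. One batch gives their $a^2$
products, and we replace each product $h$ by $\bar h$, scanning the list of the $n$
values $\bar g$ once for each. These scans take time $O(a^2n\log n)$, which is
$n^{1+o(1)}$ by \eqref{eq:small}.
\end{proof}

Labelled quotients are small enough to be compared by enumerating generators, as
in \cite{miller}.

\begin{proposition}\label{prop:compare}
For $n\in\Upsilon$, isomorphism of the labelled quotients of two groups of order
$n$ can be decided in time $n^{o(1)}$.
\end{proposition}

\begin{proof}
Let $d=\lfloor\log a\rfloor$. For each $d$-tuple of elements of $Q\times Q'$,
compute the subgroup it generates, and accept if this subgroup is the graph of a
bijection $\alpha\colon Q\to Q'$ with $\theta'\circ\alpha=\theta$. A bijection
whose graph is a subgroup is an isomorphism. Conversely, the graph of an
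isomorphism is a group of order $a$. It is generated by $d$ elements, because
adjoining a new element to a subgroup at least doubles its order. So the test is
correct. There are $a^{2d}$ tuples, each handled in time $(a\log n)^{O(1)}$, and
\eqref{eq:small} gives the bound.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}: isomorphism testing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\Upsilon$ is dense by Theorem~\ref{thm:dense}. Given two $n\times n$
tables, compute $b(n)$ directly from Definition~\ref{def:rigid}. This takes
$O(n^2)$ trial divisions, each in time $O((\log n)^2)$. Reject if
$n\notin\Upsilon$, or if the test of Theorem~\ref{thm:isgrp} finds that one of the
tables is not a group. Otherwise compute both labelled quotients by
Proposition~\ref{prop:quot} and compare them by Proposition~\ref{prop:compare}. By
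Theorem~\ref{thm:split} and Lemma~\ref{lem:crit}, they are isomorphic exactly when
the groups are. The total time is $O(n^2(\log n)^4)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ram}]
Factor $n$ by trial division and test its at most $\log n$ prime divisors for
rigidity, in $O(n\log n)$ steps. Search for $z$ with $z^b=1$ and $z^{b/p}\neq1$ for
all primes $p\mid b$, at a cost of $O((\log n)^2)$ steps per candidate. Then run
through $G$ in increasing order, and list the coset $Bg$ whenever $g$ has not yet
been listed. In $O(n)$ steps this gives every $\bar g$ and, by comparison with
$gz$, the values of $\theta$. The table of $Q$ takes $O(a^2)$ further steps, and
Proposition~\ref{prop:compare} completes the test.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:isgrp}: recognizing groups}
We apply Light's test to a greedily chosen generating set, as in \cite{RS}, and
perform the look-ups in batches.

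\begin{proof}[Proof of Theorem~\ref{thm:isgrp}]
Check in one scan that $1$ is a two-sided identity and that every row contains
$1$. The table is then a group if and only if it is associative, since a monoid in
which every element has a right inverse is a group. Let
\[
  A=\{s\in[n]: (xs)y=x(sy)\text{ for all }x,y\in[n]\}.
\]
We must decide whether $A=[n]$. Four batches decide whether a given $s$ lies in
$A$. Clearly $1\in A$, and Light's observation is that $A$ is closed under
products: if $s,t\in A$, then
\[
  (x(st))y=((xs)t)y=(xs)(ty)=x(s(ty))=x((st)y).
\]

Put $\ell=\lceil\log n\rceil$ and $X=\{1\}$. While $X\neq[n]$, and at most $\ell$
times, do the following.
\begin{enumerate}
\item Take the least $s\notin X$. Reject if $s\notin A$, and otherwise add $s$ to
  $X$.
\item Replace $X$ by $\{xy:x,y\in X\}$, and do so $\ell$ times in succession. Each
  replacement is one batch, with duplicates removed by sorting.
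\end{enumerate}
Accept if $X=[n]$ at the end, and reject otherwise.

At all times $X\subseteq A$, so an accepted table is associative. Conversely,
suppose the table is a group. Then step (1) never rejects. If $1\in X$, the chain
$X\subseteq X^2\subseteq X^3\subseteq\cdots$ grows strictly until it reaches
$\langle X\rangle$. Since $2^\ell\geq n$, step (2) therefore replaces $X$ by
$\langle X\rangle$. So every iteration takes a subgroup to a strictly larger one,
at least doubling its order, and $X=[n]$ after at most $\ell$ iterations.

We have used at most $\ell(\ell+4)$ batches, which take time $O(n^2(\log n)^4)$.
The regular representation sends $x$ to row $x$ of the table.
\end{proof}

\section{Conclusion and outlook}\label{sec:out}

\noindent The algorithm is not tied to our choice of $\Upsilon$, because it can
find a suitable $b$ from the group itself. If $b\mid n$ and $\gcd(b,n/b)=1$, then
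$G$ has a cyclic normal subgroup of order $b$ exactly when it has an element of
order $b$ and precisely $b$ solutions of $g^b=1$. The largest such $b$ is an
isomorphism invariant, and it can be found from the list of element orders in time
$O(n^2(\log n)^2)$. So the bound $O(n^2(\log n)^4)$ holds for any class of groups
having a cyclic normal Hall subgroup of index $2^{O((\log n)^{1/3})}$.

By \cite[Theorem~2.5]{DW}, groups whose orders lie in the dense set chosen by
Dietrich and Wilson have such a subgroup, of index
$(\log n)^{(\log\log n)^{O(1)}}$. Our algorithm therefore covers those orders too.
This last remark, unlike the results above, depends on their structure theorem,
which we have not reproved. It would be interesting to know whether that theorem
can also be freed from the Classification.

\appendix

\section{Proofs of Theorems~\ref{thm:dense} and~\ref{thm:split}}\label{app}

\subsection{Number theory: Proof of Theorem~\ref{thm:dense}}

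\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $x$ be a large integer and $y=\lceil(\log x)^2\rceil$. If a prime divisor $p$
of $n\leq x$ is not rigid, then $n$ is a multiple of $p^2$ or of $p(kp+1)$ for some
$k\in[x]$. So the number of $n\leq x$ with a non-rigid prime divisor $p>y$ is at
most
\[
  \sum_{p>y}\frac{x}{p^2}\Big(1+\sum_{k\leq x}\frac1k\Big)
  \leq\frac{x(2+\ln x)}{y}=O\Big(\frac{x}{\log x}\Big).
\]
Discard these integers, and also those with $n\leq\sqrt{x}$.

Let $m(n)$ be the largest divisor of $n$ that has no prime factor above $y$. For
each remaining $n$ we have $a(n)\mid m(n)$. If such an $n$ lies outside
$\Upsilon$, then
\[
  \log m(n)\geq\log a(n)>(\log n)^{1/3}>(\tfrac12\log x)^{1/3}.
\]
On the other hand,
\[
  \sum_{n\leq x}\log m(n)
  =\sum_{p\leq y}\sum_{j\geq1}\Big\lfloor\frac{x}{p^j}\Big\rfloor\log p
  \leq x\log y\sum_{p\leq y}\frac1{p-1}
  \leq x(\log y)(1+\ln y)=O\big(x(\log\log x)^2\big).
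\]
Hence only $O\big(x(\log\log x)^2/(\log x)^{1/3}\big)$ of the remaining integers
lie outside $\Upsilon$.
\end{proof}

\subsection{Splitting theorem: Proof of Theorem~\ref{thm:split}}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
A rigid prime divides $n$ exactly once, so $a(n)$ and $b(n)$ are coprime. Let $G$
have order $n$, and let $p$ be rigid. By Sylow's Theorem, the number of Sylow
$p$-subgroups of $G$ divides $n$ and is congruent to $1$ modulo $p$. It is
therefore $1$, and $G$ has a normal subgroup of order $p$. Normal subgroups of
coprime orders commute elementwise. So the product of these subgroups, over all
rigid $p$, is a cyclic normal subgroup of order $b(n)$.
\end{proof}

\end{document}
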